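# A short proof of the formula for the first Khovanov homology of a positive link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel, Manikandan, Mousseau and Silvero determined the first Khovanov homology of a non-split positive link, and the torsion in the second. We prove their theorem directly from the definition. Both halves follow from one statement: the first homology of the dual complex is a direct sum of copies of $\mathbb Z[x]/(x^2,2x)$, one for each edge of the reduced Seifert graph outside a spanning tree. We read this off from a presentation with two families of relations.

## 1. Introduction

Let $D$ be a positive diagram of a link $L$, with $n$ crossings and $s$ Seifert circles. The *reduced Seifert graph* $G$ has a vertex for each Seifert circle, and one edge for each pair of circles joined by at least one crossing. Let $p$ be its cyclomatic number. If $L$ is non-split, then $G$ is connected and $p$ is the number of edges outside a spanning tree.

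Let $\chi(L)$ be the maximal Euler characteristic of a possibly disconnected Seifert surface for $L$ without closed components.

**Theorem 1** (Kegel–Manikandan–Mousseau–Silvero [KMMS, Theorem 1.1]). *If $L$ is a non-split positive link, then*

$$
Kh^{1,j}(L)\cong\begin{cases}\mathbb Z^{p}& j=2-\chi(L),\\ 0&\text{otherwise,}\end{cases}
\qquad
\operatorname{Tors}Kh^{2,j}(L)\cong\begin{cases}(\mathbb Z/2)^{p}& j=4-\chi(L),\\ 0&\text{otherwise.}\end{cases}
$$

*In particular, $p$ does not depend on the positive diagram.*

### Previous proofs

Khovanov computed $Kh^0$ of positive links [K2], and Stošić showed that $Kh^1$ vanishes for positive braid knots [St].

The proof of Theorem 1 in [KMMS] replaces $L$ by an auxiliary alternating link and computes its signature using a theorem of Traczyk. It then uses:

- Lee's thinness theorem for alternating links;
- Shumakovitch's result on the position of torsion in thin links;
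- an induction with the skein exact sequence;
- the computation of $Kh^{1,2-\chi}$ in [PSi];
- the computation of $\operatorname{Tors}Kh^{2,4-\chi}$ in [PSa].

The shortest other route I know assembles the theorem from four results on chromatic graph homology:

- its comparison with Khovanov homology in low degrees ([HPR, PSa]; see the statement in [SS]);
- its concentration on two diagonals, with torsion on only one, proved by deletion–contraction [HPR];
- the computation of the group corresponding to $Kh^{1,2-\chi}$ [PPS];
- the Main Lemma of [PSa], which treats the next quantum degree.

Both routes use separate arguments for the free part, for the torsion, and for vanishing in the remaining quantum degrees. More recently, Manikandan [M] proved reduced and odd analogues of Theorem 1. Cheng [Ch] used Theorem 1 as an input to compute $Kh^2$ of fibered positive links.

### What is new

The contribution of this note is the proof. We regard the first two groups of the dual complex as modules over the ring attached to the Seifert circles. A single computation then gives the free part, the torsion and the vanishing, in all quantum degrees at once. It needs no auxiliary link, no long exact sequence, no thinness theorem, and no earlier computation of Khovanov or chromatic homology.

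Three ideas have antecedents.

- Przytycki and Sazdanović dualize and work relative to a spanning tree, in a single quantum degree [PSa, §3].
- Our Lemma 3 is a direct, degree-one version of the fact that forests have no higher chromatic homology [HR].
- Presentations like ours occur in algebraic models of configuration spaces [BS, BM].

We use none of the results of these papers. Apart from the definition and invariance of Khovanov homology [K1, BN] and the universal coefficient theorem, we need two classical facts.

**(F1)** *The Seifert circles can be given signs so that every crossing joins circles of opposite signs.* Give a circle the sign of its orientation in the plane, multiplied by $-1$ for each circle enclosing it. Two circles meeting at a crossing are either side by side and oppositely oriented, or immediately nested and equally oriented. In both cases their signs differ.

**(F2)** *Seifert's algorithm on a positive diagram gives a surface of maximal Euler characteristic, so $\chi(L)=s-n$.* See [Cr]. This also follows from Bennequin's inequality [Be] and Yamada's theorem [Y]. We use it only to rename the integer $s-n$ as $\chi(L)$.

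## 2. The dual complex

Order the crossings of $D$. For a set $S$ of crossings, let $D_S$ be the resolution with the $1$-smoothing exactly at $S$, and let $|D_S|$ be its number of circles. Since $D$ is positive, $D_\emptyset$ consists of the Seifert circles. Put

$$A=\mathbb Z[x]/(x^2),\qquad A_S=\mathbb Z[x_c : c\text{ a circle of }D_S]/(x_c^2)\cong A^{\otimes|D_S|}.$$

The Khovanov complex has $\bigoplus_{|S|=i}A_S$ in homological degree $i$. A monomial of $A_S$ with $k$ factors has quantum degree $n+|S|+|D_S|-2k$. The component $A_S\to A_{S\cup\{e\}}$ of the differential is $(-1)^{\#\{f\in S:\,f<e\}}$ times one of two maps.

- A **merge** of two circles identifies their variables. This is the multiplication $m$ of $A$.
- A **split** of $c$ into $c',c''$ replaces $x_c$ by either new variable and multiplies by $x_{c'}+x_{c''}$. This is the comultiplication $\Delta(1)=x\otimes1+1\otimes x$, $\Delta(x)=x\otimes x$.

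Identify each $A_S$ with its $\mathbb Z$-dual by making each monomial dual to the complementary monomial, that is, by exchanging $1$ and $x$ on every circle. Then $m$ and $\Delta$ are transposes of each other. So the dual of the Khovanov complex,

$$\cdots\longrightarrow C_2\xrightarrow{\ \partial\ }C_1\xrightarrow{\ \partial\ }C_0\longrightarrow0,\qquad C_i=\bigoplus_{|S|=i}A_S,$$

is the same cube run backwards, with the same signs and the same rules for merging and splitting. In $C$, a monomial of $A_S$ with $k$ factors has quantum degree

$$n+|S|-|D_S|+2k. \tag{1}$$

Write $H_i=\bigoplus_jH_{i,j}$ for the homology of $C$. For any abelian group $M$, the universal coefficient theorem gives

$$Kh^{i,j}(L;M)\cong\operatorname{Hom}(H_{i,j},M)\oplus\operatorname{Ext}(H_{i-1,j},M). \tag{2}$$

**Theorem 2.** *If $G$ is connected, then*

$$H_0\cong A\qquad\text{and}\qquad H_1\cong\big(A/(2x)\big)^{p}.$$

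*In each summand $A/(2x)=\mathbb Z\cdot1\oplus(\mathbb Z/2)\cdot x$, the element $1$ has quantum degree $n-s+2$ and the element $x$ has quantum degree $n-s+4$.*

**Theorem 2 implies Theorem 1.** Take $M=\mathbb Z$ in (2). Since $H_0$ is free, $Kh^{1,j}(L)$ is isomorphic to the free part of $H_{1,j}$. Since $\operatorname{Hom}(H_{2,j},\mathbb Z)$ is free, $\operatorname{Tors}Kh^{2,j}(L)$ is isomorphic to the torsion of $H_{1,j}$. Finally, $n-s=-\chi(L)$ by (F2). ∎

## 3. Proof of Theorem 2

### Step 1. A presentation

Let $R=C_0=\mathbb Z[x_v: v\text{ a Seifert circle}]/(x_v^2)$. For a crossing $e$ joining the circles $u$ and $v$, put

$$\ell_e=x_u+x_v.$$

By (F1), $u\neq v$, so these two circles are merged in $D_{\{e\}}$. Hence $A_{\{e\}}=R/(x_u-x_v)$. Write $g_e$ for the generator $1$ of this $R$-module. The map back to $C_0$ is a split, so $\partial(rg_e)=r\ell_e$ for $r\in R$.

Now let $e<f$ be two crossings. There are two cases.

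- *They join different pairs of circles.* Then $D_{\{e,f\}}$ arises from $D_\emptyset$ by two merges, so $A_{\{e,f\}}$ is a quotient of $R$. Both maps out of it are splits, and $\partial r=r(\ell_eg_f-\ell_fg_e)$.

- *They join the same pair $u,v$.* Then changing $e$ merges $u$ and $v$, and changing $f$ splits the result into two circles. Undoing either change merges these two circles and leaves the others alone. So the two maps out of $A_{\{e,f\}}$ are the same surjection onto $R/(x_u-x_v)$, with opposite signs. Hence $\partial A_{\{e,f\}}=R\,(g_f-g_e)$.

Put $N=C_1/\partial C_2$. The second case identifies the generators of parallel crossings. Thus $N$ is the $R$-module with one generator $g_e$ for each edge $e$ of $G$, and with relations

$$x_u\,g_e=x_v\,g_e\qquad\text{for each edge }e=uv, \tag{a}$$

$$\ell_e\,g_f=\ell_f\,g_e\qquad\text{for all edges }e,f. \tag{b}$$

The groups $H_1$ and $H_0$ are the kernel and cokernel of the $R$-linear map

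$$\partial\colon N\to R,\qquad g_e\mapsto\ell_e.$$

### Step 2. Forests contribute nothing to the kernel

For a set $T$ of edges, let $N_T\subseteq N$ be the submodule generated by the $g_e$ with $e\in T$.

**Lemma 3.** *If $T$ is a forest, then $\partial$ is injective on $N_T$.*

*Proof.* We use induction on $|T|$, the empty case being trivial. Choose an edge $e=uv$ of $T$ such that $v$ is a leaf of $T$. Let $R'\subset R$ be the subring generated by the variables other than $x_v$. Then

$$R=R'\oplus x_vR'=R'+\ell_eR'.$$

Let $z=\sum_{f\in T}r_fg_f$. By (b), any multiple of $\ell_eg_f$ is a multiple of $g_e$, so we may assume that $r_f\in R'$ for all $f\neq e$. By (a), we may then assume that $r_e\in R'$ too.

No edge of $T$ other than $e$ contains $v$. So the coefficient of $x_v$ in $\partial z=\sum_{f\in T} r_f\ell_f$ is $r_e$. If $\partial z=0$, then $r_e=0$. Hence $z\in N_{T\setminus\{e\}}$, and $z=0$ by induction. ∎

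### Step 3. Divide by a spanning tree

Let $T$ be a spanning tree of $G$, and let $I=\partial N_T$ be the ideal generated by the $\ell_f$ with $f\in T$. Imposing $x_u=-x_v$ along the edges of $T$ eliminates all variables but one. Thus $R/I\cong A$, with $x_v\mapsto\pm x$ according to the sign of $v$ in (F1). The ends of *every* edge $e=uv$ of $G$ have opposite signs, so

$$\ell_e\mapsto0\qquad\text{and}\qquad x_u-x_v\mapsto\pm2x. \tag{3}$$

The first formula gives $\partial N=I$, and therefore $H_0=R/I\cong A$.

By Lemma 3, $\partial$ maps $N_T$ isomorphically onto $I=\partial N$. Hence $N=N_T\oplus\ker\partial$, and

$$H_1\cong N/N_T.$$

To present $N/N_T$, set $g_f=0$ for $f\in T$ in (a) and (b). This leaves the $p$ generators $g_e$ with $e\notin T$, subject to the following relations.

- The relations (b) with exactly one edge in $T$ say that $Ig_e=0$ for each $e\notin T$.
- The relations (b) with neither edge in $T$ follow from these, since every $\ell_e$ lies in $I$.
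- By (3), the relations (a) then say that $2x\,g_e=0$.

Therefore

$$H_1\cong\bigoplus_{e\notin T}\big(A/(2x)\big)\,g_e.$$

All the maps and relations above are homogeneous. By (1), $g_e$ has quantum degree $n+1-(s-1)=n-s+2$, and $xg_e$ has quantum degree $n-s+4$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Further consequences

The same computation gives explicit generators and recovers three related results. None of this is needed for Theorem 1.

**Generators.** Let $e_1,\dots,e_{2k}$ be the consecutive edges of a cycle in $G$. The element $\sum_i(-1)^ig_{e_i}$ lies in $H_1$, because $\sum_i(-1)^i\ell_{e_i}$ telescopes to zero. For the unique cycle in $T\cup\{e\}$, this element maps to $\pm g_e$ in $N/N_T$. So the alternating sums around the $p$ fundamental cycles form a basis of $H_1$ over $A/(2x)$.

**Arbitrary coefficients.** Let $L$ be non-split and let $M$ be any abelian group. Theorem 2 and (2) give

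$$Kh^{1,j}(L;M)\cong\begin{cases}M^p&j=2-\chi(L),\\ \{a\in M:2a=0\}^p&j=4-\chi(L),\\0&\text{otherwise.}\end{cases}$$

This is stated in [KMMS] for finitely presented $M$.

**Split links.** Suppose that $G$ has $c$ components, with cyclomatic numbers $p_1,\dots,p_c$. Take $T$ to be a spanning forest in Step 3. Now one variable survives for each component, so $R/I\cong B=\mathbb Z[y_1,\dots,y_c]/(y_1^2,\dots,y_c^2)$. For an edge in the $a$-th component, (3) reads $\ell_e\mapsto0$ and $x_u-x_v\mapsto\pm2y_a$. The rest of Step 3 is unchanged, and gives

$$H_0\cong B,\qquad H_1\cong\bigoplus_{a=1}^c\big(B/(2y_a)\big)^{p_a}.$$

Counting monomials, with $p=\sum_a p_a$, we obtain

$$Kh^{1,\,2-\chi(L)+2r}(L)\cong\mathbb Z^{\,p\binom{c-1}{r}},\qquad \operatorname{Tors}Kh^{2,\,4-\chi(L)+2r}(L)\cong(\mathbb Z/2)^{\,p\binom{c-1}{r}}$$

for $0\le r\le c-1$, and zero in all other quantum degrees. These are the formulas of [KMMS] for split positive links.

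**Reduced homology.** Let $L$ be non-split, with a base point on the Seifert circle $b$. The reduced complex is the subcomplex of multiples of the base point variable, with quantum degree raised by one. Its dual is $C$ with that variable set to zero. This replaces $R$ by $R/(x_b)$ and $N$ by $N/x_bN$.

A nonempty forest has at least two leaves, so we can choose $v\ne b$ in Lemma 3, and its proof is unchanged. In Step 3 we now have $R/I=\mathbb Z$, which gives $H_0\cong\mathbb Z$ and $H_1\cong\mathbb Z^p$. Hence $\widetilde{Kh}{}^1(L)\cong\mathbb Z^p$, concentrated in quantum degree $3-\chi(L)$, and $\widetilde{Kh}{}^2(L)$ is torsion-free. These two statements were proved by Manikandan [M].

## References

[BN] D. Bar-Natan, *On Khovanov's categorification of the Jones polynomial*, Algebr. Geom. Topol. 2 (2002), 337–370.

[BS] V. Baranovsky and R. Sazdanović, *Graph homology and graph configuration spaces*, arXiv:1208.5781.

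[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983), 87–161.

[BM] M. Bökstedt and E. Minuz, *Graph cohomologies and rational homotopy type of configuration spaces*, arXiv:1904.01452.

[Ch] Z. Cheng, *Khovanov and knot Floer homology of fibered positive links*, arXiv:2610.16539.

[Cr] P. R. Cromwell, *Homogeneous links*, J. London Math. Soc. (2) 39 (1989), 535–552.

[HPR] L. Helme-Guizon, J. H. Przytycki and Y. Rong, *Torsion in graph homology*, Fund. Math. 190 (2006); arXiv:math/0507245.

[HR] L. Helme-Guizon and Y. Rong, *A categorification for the chromatic polynomial*, Algebr. Geom. Topol. 5 (2005), 1365–1388.

[KMMS] M. Kegel, N. Manikandan, L. Mousseau and M. Silvero, *Khovanov homology of positive links and of L-space knots*, arXiv:2304.13613.

[K1] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000), 359–426.

[K2] M. Khovanov, *Patterns in knot cohomology I*, Experiment. Math. 12 (2003), 365–374.

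[M] N. Manikandan, *Reduced even and odd Khovanov homology of positive and 0-adequate links*, arXiv:2610.08583.

[PPS] M. D. Pabiniak, J. H. Przytycki and R. Sazdanović, *On the first group of the chromatic cohomology of graphs*, Geom. Dedicata 140 (2009), 19–48.

[PSa] J. H. Przytycki and R. Sazdanović, *Torsion in Khovanov homology of semi-adequate links*, Fund. Math. 225 (2014); arXiv:1210.5254.

[PSi] J. H. Przytycki and M. Silvero, *Geometric realization of the almost-extreme Khovanov homology of semiadequate links*, Geom. Dedicata 204 (2020), 387–401.

[SS] R. Sazdanović and D. Scofield, *Extremal Khovanov homology and the girth of a knot*, arXiv:2003.05074.

[St] M. Stošić, *Properties of Khovanov homology for positive braid knots*, arXiv:math/0511529.

[Y] S. Yamada, *The minimal number of Seifert circles equals the braid index of a link*, Invent. Math. 89 (1987), 347–356.
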